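\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\AW{{\rm AW}}
\def\UU{\mathcal U}
\def\ZZ{\mathcal Z}
\def\bp{\mathbf p}
\def\bt{\mathbf t}
\def\gr{{\rm gr}\,}

\title[Irreducible modules with arbitrary parameters]{Finite-dimensional irreducible modules of the Askey-Wilson algebras with arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the finite-dimensional irreducible modules of Zhedanov's Askey-Wilson algebras over $\mathbb C$, for every $q\neq0$ and all values of the five parameters. When $q^4\neq1$ the classification holds over any algebraically closed field. In particular it covers the universal Askey-Wilson algebra $\triangle_q$ at roots of unity in every characteristic. Each irreducible module is realized by explicit matrices.
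\end{abstract}

\maketitle

{\footnotesize {\bf 2020 MSC Primary:} 33D80, 16D60; {\bf Secondary:} 17B37.}

\section{Introduction}

The Askey-Wilson algebras go back to a 1991 paper of Zhedanov \cite{Zhe}, where they encode the bispectrality of the Askey-Wilson polynomials. Fix a scalar $q\neq0$ and five further scalars $\varrho,\varrho^*,\eta,\eta^*,\omega$. The algebra $\AW$ has generators $K_0,K_1,K_2$ and relations
\begin{align*}
qK_1K_2-q^{-1}K_2K_1&=\omega K_1+\varrho K_0+\eta^*,\\
qK_2K_0-q^{-1}K_0K_2&=\omega K_0+\varrho^*K_1+\eta,\\
qK_0K_1-q^{-1}K_1K_0&=K_2.
\end{align*}
For $q^4\neq1$, the algebras with $\varrho\varrho^*\neq0$ are central quotients of Terwilliger's universal Askey-Wilson algebra $\triangle=\triangle_q$ \cite{Ter11}. Huang \cite[Theorem~4.7]{H15} classified the finite-dimensional irreducible $\triangle$-modules when $q$ is not a root of unity, and he recorded the classification for $\AW$ with arbitrary parameters as an open problem. His theorem leaves out the roots of unity and the degenerate algebras, those with $\varrho\varrho^*=0$.

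Several other cases are known. At roots of unity Huang found the center of $\triangle$ \cite{H16}, proved that the order of $q^2$ bounds the dimensions of the irreducible $\triangle$-modules \cite{H21}, and classified those which have a marginal weight \cite{Hmarg}. Over $\mathbb C$ the skein algebra of the four-punctured sphere arises from $\triangle$ by an extension of the center. Following work of Havl\'\i\v cek and Po\v sta \cite{HP} and of Takenov \cite{Tak}, Yu \cite{Yu} determined the Azumaya locus of this skein algebra and constructed a representation for each central character. For $q$ not a root of unity, Gromada and Po\v sta \cite{GP} studied the modules through shift operators. At $q^2=-1$ the nondegenerate algebras are the Bannai-Ito algebras, whose irreducible modules in characteristic zero were classified in \cite{H20}. At $q^2=1$ the relations are those of a Lie algebra, and for $\varrho=\varrho^*=\eta=\eta^*=0$ they define a down-up algebra \cite{BR}.

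In this paper we solve the problem for all $q$ and all parameters. We work over an algebraically closed field $\F$ and assume only that
\begin{equation}\label{e:standing}
q^4\neq1\qquad\hbox{or}\qquad {\rm char}\,\F=0.
\end{equation}
This includes all of Zhedanov's algebras, which are complex, and all of the algebras $\triangle_q$ of \cite{Ter11}. We do not treat $q^4=1$ in positive characteristic. If $q$ is a root of unity with $q^4\neq1$, let $N$ be the order of $q^2$; otherwise let $N=\infty$.

For $q^4\neq1$ the answer is as follows. Rescale $\varrho^*,\varrho,\eta^*,\eta,\omega$ to $r,s,\alpha,\beta,\gamma$ as in (\ref{e:rescale}). Let $1\leq n+1<N$ and $\ell=q^{n+1}+q^{-n-1}$. The isomorphism classes of $(n+1)$-dimensional irreducible $\AW$-modules are in bijection with the solutions $(x,y,z)\in\F^3$ of
$$
\alpha=\ell sx+yz,\qquad \beta=\ell ry+zx,\qquad \gamma=\ell z+xy
$$
that satisfy $2n$ explicit inequations (Corollary~\ref{cor:xyz}). If $N<\infty$, the remaining irreducible modules have dimension $N$. Their isomorphism classes are in bijection with the points of an explicit hypersurface in $\F^4$, once we remove the points attached to the solutions of the above systems (Theorem~\ref{thm:top}). Two families of matrices realize all of them (Theorem~\ref{thm:matrices}). For $q^4=1$ the classification is contained in Theorem~\ref{thm:small}, which handles the dimensions less than $N$ uniformly in $q$. Theorem~\ref{thm:universal} states the result for $\triangle$.

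Over $\mathbb C$ with $q^4\neq1$ and $\varrho\varrho^*\neq0$, the two bijections can in essence be assembled from \cite{H15,H21,Hmarg,Yu}. To our knowledge the classification is new for the degenerate algebras in general, and it is the first complete one for $\triangle$ in positive characteristic. The normal forms of Theorem~\ref{thm:matrices} also appear to be new; they come from a $2\times2$ matrix factorization of the Casimir element. In dimensions less than $N$ we follow the strategy of \cite{H15,H21}, which is to find a marginal vector. In dimension $N$ we combine \cite{H16} with the standard theory of algebras that are finite over their centers \cite{BG,Pro}.

\section{Notation and preliminaries}\label{s:pre}

Assumption (\ref{e:standing}) is in force throughout. Let $t$ be an indeterminate and put $\tau=q^2+q^{-2}$, $A=K_0$, $B=K_1$. After $K_2$ is eliminated, $\AW$ is generated by $A,B$ subject to
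\begin{align}
A^2B-\tau ABA+BA^2+\varrho^*B+\omega A+\eta&=0,\label{e:R1}\\
B^2A-\tau BAB+AB^2+\varrho A+\omega B+\eta^*&=0.\label{e:R2}
\end{align}
This presentation has two {\it symmetries}. The first replaces $q$ by $q^{-1}$. The second interchanges $A,\varrho,\eta$ with $B,\varrho^*,\eta^*$. Note that a finite $N$ is invertible in $\F$.

\subsection{Recurrent sequences}

A sequence $\theta=\{\theta_i\}_{i\in\Z}$ in $\F$ is {\it recurrent} if $\theta_{i-1}+\theta_{i+1}=\tau\theta_i$ for all $i$. Its {\it norm}
$$
\nu(\theta)=\theta_{i-1}\theta_{i+1}-\theta_i^2=\tau\theta_i\theta_{i+1}-\theta_i^2-\theta_{i+1}^2
$$
does not depend on $i$. The values of $\theta_0$ and $\nu(\theta)$ can be prescribed arbitrarily. Given an integer $n\geq0$, put $\bar\theta_i=\theta_{n-i}$. The recurrent sequences are
\begin{align}
\theta_i&=aq^{2i-n}+a'q^{n-2i},&\nu(\theta)&=(q^2-q^{-2})^2aa'&&\hbox{if $q^4\neq1$},\label{e:seq1}\\
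\theta_i&=q^{2i}(a+(2i-n)h),&\nu(\theta)&=-4h^2&&\hbox{if $q^4=1$}.\label{e:seq2}
\end{align}
For $q^4\neq1$ write $[i]=(q^i-q^{-i})/(q-q^{-1})$.

\begin{lem}\label{lem:seq}
Let $2\leq n+1<N$. A recurrent sequence $\theta$ is determined, up to replacing $\theta$ by $\bar\theta$, by $\nu(\theta)$ and the polynomial $\prod_{i=0}^n(t-\theta_i)$.
\end{lem}
\begin{proof}
Let $\Sigma=\theta_0+\dots+\theta_n$. In (\ref{e:seq1}) we have $\Sigma=[n+1](a+a')$ with $[n+1]\neq0$. So $\{a,a'\}$ is determined, and $\theta\mapsto\bar\theta$ interchanges $a,a'$. In (\ref{e:seq2}) the map $\theta\mapsto\bar\theta$ sends $(a,h)$ to $q^{2n}(a,-h)$. If $q^{2n}=1$ then $\Sigma$ is $(n+1)a$ or $a$ according as $q^2=1$ or $-1$, so $a$ and $h^2$ are determined. If $q^{2n}=-1$ then $\Sigma=-(n+1)h$ determines $h$, and $\sum_{i=0}^n\theta_i^2=(n+1)a^2+h^2\sum_{i=0}^n(2i-n)^2$ determines $a^2$.
\end{proof}

Define $g_j\in\Z[\tau]$ by $g_0=g_1=0$ and $g_{j+1}-\tau g_j+g_{j-1}=1$. Then $g_j$ equals $[j][j-1]/[2]$, $\binom j2$ or $(-1)^j\lfloor j/2\rfloor$ according as $q^4\neq1$, $q^2=1$ or $q^2=-1$. Hence
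\begin{equation}\label{e:g}
g_{n+1}\neq0\qquad(2\leq n+1<N).
\end{equation}
When $g_{n+1}\neq0$, add a multiple of $\{g_i\}$ to the recurrent sequence beginning with $0,1$ so as to obtain a sequence $\vartheta$ with $\vartheta_0=\vartheta_{n+1}=0$ and $\vartheta_1=1$. Its terms lie in $\Z[\tau,g_{n+1}^{-1}]$. For $q^4\neq1$ they are $\vartheta_i=[i][n+1-i]/[n]$.

\subsection{The Casimir element}

In this subsection assume $q^4\neq1$. Define $r,s,\alpha,\beta,\gamma$ by
\begin{equation}\label{e:rescale}
\begin{gathered}
(\varrho^*,\varrho)=(q^2-q^{-2})^2(r,s),\qquad \omega=(q-q^{-1})^2\gamma,\\
(\eta^*,\eta)=-(q-q^{-1})(q^2-q^{-2})(\alpha,\beta),
\end{gathered}
\end{equation}
and define $C,C^\vee\in\AW$ by
\begin{equation}\label{e:CC}
qC+q^{-1}C^\vee=\gamma-AB,\qquad q^{-1}C+qC^\vee=\gamma-BA.
\end{equation}
Each of the two symmetries interchanges $C$ and $C^\vee$. In terms of $A,B,C$ the defining relations of $\AW$ read
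\begin{align}
qBC-q^{-1}CB&=(q-q^{-1})\alpha-(q^2-q^{-2})sA,\label{e:BC}\\
qCA-q^{-1}AC&=(q-q^{-1})\beta-(q^2-q^{-2})rB,\label{e:CA}\\
qAB-q^{-1}BA&=(q-q^{-1})\gamma-(q^2-q^{-2})C.\label{e:AB}
\end{align}
We normalize the Casimir element as
\begin{equation}\label{e:W}
\begin{split}
W&=C^\vee C-q^2sA^2-q^{-2}rB^2+q\alpha A+q^{-1}\beta B+(q-q^{-1})^2rs\\
&=CC^\vee-q^{-2}sA^2-q^2rB^2+q^{-1}\alpha A+q\beta B+(q-q^{-1})^2rs.
\end{split}
\end{equation}
The two expressions agree by (\ref{e:BC}) and (\ref{e:CA}), because (\ref{e:CC}) gives
$$
C^\vee C-CC^\vee=(qCA-q^{-1}AC)B-A(qBC-q^{-1}CB).
$$

Now regard $r,s,\alpha,\beta,\gamma$ as indeterminates, put $R=\F[r,s,\alpha,\beta,\gamma]$, and let $\UU$ be the $R$-algebra defined by (\ref{e:BC})--(\ref{e:AB}). Every $\AW$ is a specialization of $\UU$, and $\triangle$ is the quotient of $\UU$ by $r=s=1$. The algebra $\UU$ is $\Z^2$-graded as follows:
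$$
\begin{array}{c|ccccccc}
&A&B&C,\gamma&r&s&\alpha&\beta\\ \hline
\hbox{bidegree}&(1,0)&(0,1)&(1,1)&(2,0)&(0,2)&(1,2)&(2,1)
\end{array}
$$

\begin{lem}\label{lem:PBW}
The monomials $A^iB^jC^k$ form an $R$-basis of $\UU$, and hence an $\F$-basis of $\AW$. A bihomogeneous element of $\UU$ that vanishes in $\triangle$ is zero. The element $W$ is central in $\UU$.
\end{lem}
\begin{proof}
By the relations, $\UU$ is spanned by the products of the $A^iB^jC^k$ with the monomials of $R$. By \cite[Theorem~4.1]{Ter11}, the products of the $A^iB^jC^k$ with the monomials in $\alpha,\beta,\gamma$ form a basis of $\triangle$. The spanning products of a fixed bidegree map to distinct members of this basis, which proves the first two assertions. The element $W$ has bidegree $(2,2)$. Its image in $\triangle$ is $(q-q^{-1})^2-\Omega$, where $\Omega$ is the central element of \cite[Section~6]{Ter11}. So the commutators of $W$ with $A,B,C$ vanish.
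\end{proof}

\section{Bidiagonal $\AW$-modules}

\subsection{A factorization of the Casimir element}\label{s:fact}

In this subsection assume $q^4\neq1$ and fix $w\in\F$. For $\bp=(a,b,p,a',b',p')\in\F^6$ put
$$
\sigma=ab'+a'b,\qquad\lambda=q^{-1}ab'+qa'b.
$$
We call $\bp$ {\it $w$-admissible} if
$$
aa'=r,\quad bb'=s,\quad b'p+bp'=-\alpha,\quad a'p+ap'=-\beta,\quad pp'=\sigma^2-\gamma\sigma+w.
$$
In that case $\bp'=(a',b',p',a,b,p)$ is $w$-admissible too.

\begin{lem}\label{lem:adm}
There exists a $w$-admissible sextuple.
\end{lem}
\begin{proof}
Let $\sigma$ be a root of
\begin{equation}\label{e:Q3}
Q_3(t)=(t^2-4rs)(t^2-\gamma t+w)-\alpha\beta t+r\alpha^2+s\beta^2.
\end{equation}
The quadratic form $sx_1^2+\sigma x_1x_2+rx_2^2-\alpha x_1x_3-\beta x_2x_3+(\sigma^2-\gamma\sigma+w)x_3^2$ has half-discriminant $-Q_3(\sigma)=0$. So in every characteristic it factors as $(bx_1+ax_2+px_3)(b'x_1+a'x_2+p'x_3)$. Now compare coefficients.
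\end{proof}

For a $w$-admissible $\bp$ define
$$
M(\bp)=\begin{pmatrix}C-\lambda&q^{-1}b'A+qa'B+p'\\ qbA+q^{-1}aB+p&C^\vee-\lambda\end{pmatrix},\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
$$
Write $M_{ij}$, $M'_{ij}$ for the entries of $M(\bp)$, $M(\bp')$, and put $\lambda'=q^{-1}a'b+qab'$. For an $\AW$-module $V$ these matrices act on $V\oplus V$, whose elements we regard as columns.

\begin{lem}\label{lem:MF}
$M(\bp)\,J\,M(\bp')=(W-w)J$.
\end{lem}
\begin{proof}
The first row asserts that
\begin{equation}\label{e:MF}
M_{11}M'_{21}-M_{12}M'_{11}=0,\qquad M_{11}M'_{22}-M_{12}M'_{12}=W-w.
\end{equation}
The first left-hand side expands to
$$
b'(qCA-q^{-1}AC)-a'(qBC-q^{-1}CB)+(q^2-q^{-2})(b'rB-a'sA)+(q-q^{-1})p'(ab'-a'b).
$$
By (\ref{e:BC}) and (\ref{e:CA}) this is $(q-q^{-1})(b'\beta-a'\alpha+p'(ab'-a'b))=0$. The second identity follows from the second expression in (\ref{e:W}) together with
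\begin{gather*}
\lambda'C+\lambda C^\vee=\gamma\sigma-ab'AB-a'bBA,\qquad \lambda\lambda'=\sigma^2+(q-q^{-1})^2rs,\\
M_{12}M'_{12}=q^{-2}sA^2+ab'AB+a'bBA+q^2rB^2-q^{-1}\alpha A-q\beta B+pp'.
\end{gather*}
Replacing $(q,\bp)$ by $(q^{-1},\bp')$ fixes $W$ and interchanges the indices $1,2$ in all $M_{ij}$ and $M'_{ij}$. This turns (\ref{e:MF}) into the second row.
\end{proof}

To $\bp$ we attach the sequences
\begin{equation}\label{e:pseq}
\begin{gathered}
\theta_i=aq^{2i}+a'q^{-2i},\qquad\theta_i^*=bq^{2i}+b'q^{-2i},\\
\phi_i=abq^{4i-2}+pq^{2i-1}+\gamma-\sigma+p'q^{1-2i}+a'b'q^{2-4i}.
\end{gathered}
\end{equation}
Put $S_1=M_{11}+q^{-2i}M_{12}$ and $S_2=q^{2i}M_{21}+M_{22}$. From (\ref{e:CC}) alone we get
\begin{align*}
qS_1+q^{-1}S_2&=\phi_i-(A-\theta_{i-1})(B-\theta_i^*),\\
q^{-1}S_1+qS_2&=\phi_{i+1}-(B-\theta_{i+1}^*)(A-\theta_i).
\end{align*}
Thus, for any two operators $A,B$ with $C,C^\vee$ defined by (\ref{e:CC}), the matrix $M(\bp)$ annihilates $(q^{2i}v,v)$ if and only if
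\begin{equation}\label{e:split}
(A-\theta_{i-1})(B-\theta_i^*)v=\phi_iv,\qquad(B-\theta_{i+1}^*)(A-\theta_i)v=\phi_{i+1}v.
\end{equation}

For $rs\neq0$ the following modules are of the kind obtained from $U_q(\mathfrak{sl}_2)$ in \cite{Ter11b}.

\begin{lem}\label{lem:graded}
Let $V=\bigoplus_iV_i$ be a vector space graded by $\Z$, or by $\Z/N\Z$ if $N<\infty$. Let $E,F$ be operators of degrees $1,-1$ with $EF=\phi_i$ and $FE=\phi_{i+1}$ on $V_i$. Let $A,B$ act on $V_i$ as $\theta_i+E$ and $\theta_i^*+F$. Then $V$ is an $\AW$-module on which $W$ acts as $w$.
\end{lem}
\begin{proof}
Each $v\in V_i$ satisfies (\ref{e:split}), so $M(\bp)$ annihilates $(q^{2i}v,v)$. By the first row, $C$ acts on $V_i$ as
$$
\kappa_i-q^{-2i}(q^{-1}b'E+qa'F),\qquad\hbox{where }\kappa_i=-(q+q^{-1})a'b'q^{-4i}-p'q^{-2i}.
$$
Substitute this into $qCA-q^{-1}AC+(q^2-q^{-2})rB$. The terms in $E^2$, $E$ and $F$ cancel. What remains on $V_i$ is
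$$
(q-q^{-1})\kappa_i\theta_i-a'q^{-2i}(\phi_{i+1}-\phi_i)+(q^2-q^{-2})r\theta_i^*=-(q-q^{-1})(a'p+ap').
$$
This proves (\ref{e:CA}), and (\ref{e:BC}) is checked in the same way. Finally, apply the identity $M(\bp')JM(\bp)=(W-w)J$ to $(q^{2i}v,v)$.
\end{proof}

\subsection{The $\AW$-module $V_n(\bt)$}

Let $n\geq0$. On a vector space with basis $v_0,\dots,v_n$ consider operators of the form
\begin{equation}\label{e:bidiag}
Av_i=\theta_iv_i+v_{i+1},\qquad Bv_i=\theta_i^*v_i+\phi_iv_{i-1}\qquad(v_{-1}=v_{n+1}=0).
\end{equation}
Suppose first that $q^4\neq1$. Given $a,a',b,b',z\in\F$, put $x=a+a'$, $y=b+b'$, $\ell=q^{n+1}+q^{-n-1}$ and
\begin{equation}\label{e:qdata}
\begin{gathered}
\theta_i=aq^{2i-n}+a'q^{n-2i},\qquad\theta_i^*=bq^{2i-n}+b'q^{n-2i},\\
\phi_i=(q^i-q^{-i})(q^{i-n-1}-q^{n+1-i})(abq^{2i-n-1}+a'b'q^{n+1-2i}-z).
\end{gathered}
\end{equation}
For $a'=a^{-1}$, $b'=b^{-1}$, $z=c+c^{-1}$ this is the $\triangle$-module $V_n(a,b,c)$ of \cite[Section~4.1]{H15}. Whenever $aa'bb'\neq0$, we can reduce to that case by rescaling $A$, $B$ and the basis.

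\begin{lem}\label{lem:qmod}
Assume $q^4\neq1$. Then {\rm(\ref{e:bidiag})} and {\rm(\ref{e:qdata})} define a module for the algebra $\AW$ with $r=aa'$, $s=bb'$ and
\begin{equation}\label{e:xyz}
\alpha=\ell sx+yz,\qquad\beta=\ell ry+zx,\qquad\gamma=\ell z+xy.
\end{equation}
On this module $W$ acts as
$$
w_n(x,y,z)=\ell xyz+sx^2+ry^2+z^2+(\ell^2-4)rs,
$$
and $C$ has characteristic polynomial $\prod_{i=0}^n(t-cq^{2i-n}-c'q^{n-2i})$, where $c+c'=z$ and $cc'=rs$.
\end{lem}
\begin{proof}
The sextuple $(q^{-n}a,\,q^{-n}b,\,-q^{-n}(z+\ell ab),\,q^na',\,q^nb',\,-q^n(z+\ell a'b'))$ is $w_n(x,y,z)$-admissible, and its sequences (\ref{e:pseq}) are (\ref{e:qdata}). Since $\phi_0=\phi_{n+1}=0$, Lemma~\ref{lem:graded} applies. The assertion about $C$ is a polynomial identity in $a,a',b,b',z$. For $aa'bb'\neq0$ it is \cite[Lemma~4.3(i)]{H15} after rescaling, so it always holds.
\end{proof}

We now pass to coordinates that also make sense at $q^4=1$. They are modelled on Terwilliger's parameter arrays \cite[Theorem~1.9]{Ter01}. Let $2\leq n+1<N$. A {\it datum} is a triple $\bt=(\theta,\theta^*,\zeta)$ consisting of two recurrent sequences and a scalar. Let $V_n(\bt)$ be given by (\ref{e:bidiag}) with
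$$
\phi_i=\zeta\vartheta_i+(\theta_i^*-\theta_0^*)(\theta_{i-1}-\theta_n).
$$
For $q^4\neq1$ this is (\ref{e:qdata}), where $\zeta$ and $z$ determine each other through
\begin{equation}\label{e:zeta}
\zeta=(q-q^{-1})(q^{-n}-q^n)(a'bq^{1-n}+ab'q^{n-1}-z).
\end{equation}
The {\it parameters of $\bt$} are
\begin{equation}\label{e:par}
\begin{aligned}
\varrho^*&=\nu(\theta),\qquad\varrho=\nu(\theta^*),\\
\omega&=\tau(\phi_1+\theta_0\theta_0^*+\theta_1\theta_1^*)-\phi_2-(\theta_0+\theta_1)(\theta_0^*+\theta_1^*),\\
\eta&=(\theta_{-1}-\theta_0)\big(\phi_1+(\theta_0-\theta_1)\theta_0^*\big)-\omega\theta_0,\\
\eta^*&=(\theta^*_{-1}-\theta^*_0)\big(\phi_1+(\theta^*_0-\theta^*_1)\theta_0\big)-\omega\theta^*_0.
\end{aligned}
\end{equation}

\begin{lem}\label{lem:dense}
\begin{enumerate}
\item $V_n(\bt)$ is a module for the algebra $\AW$ with the parameters of $\bt$.
\item The maps $\bt\mapsto(\bar\theta,\theta^*,\phi_1)$ and $\bt\mapsto(\theta,\bar\theta^*,\phi_n)$ define an action of $\{\pm1\}^2$ on the data, and this action preserves the parameters.
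\item If $\bt,\bt'$ lie in one orbit, there is a nonzero homomorphism $V_n(\bt)\to V_n(\bt')$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\tau$ vary as well. The tuples $(\tau,\theta_0,\theta_1,\theta_0^*,\theta_1^*,\zeta)\in\F^6$ with $g_{n+1}\neq0$ form an irreducible variety, on which all the quantities above are regular functions. Each assertion is a Zariski closed condition. For (iii) this holds because a homogeneous linear system has a nonzero solution exactly when certain minors vanish. We may therefore assume that $\tau\neq\pm2$, that $\nu(\theta)\nu(\theta^*)\neq0$, and that $\phi_1\cdots\phi_n\neq0$ for $\bt$ and for its two images.

By (\ref{e:qdata}) and (\ref{e:zeta}), the first map interchanges $a,a'$, the second interchanges $b,b'$, and both fix $z$. By Lemma~\ref{lem:qmod}, the relations (\ref{e:R1}), (\ref{e:R2}) hold with $\varrho^*=\nu(\theta)$, $\varrho=\nu(\theta^*)$ and with scalars $\omega,\eta,\eta^*$ that are invariant under these interchanges. Applying the relations to $v_0$ and reading off the coefficients of $v_1$ and $v_0$ gives (\ref{e:par}). This proves (i) and (ii).

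After rescaling, $V_n(\bt)$ is some $V_n(a,b,c)$. Our assumptions say that $q^{2i}\neq1$ for $1\leq i\leq n$ and that none of $abc,a^{-1}bc,ab^{-1}c,abc^{-1}$ is among $q^{1-n},q^{3-n},\dots,q^{n-1}$. Under these conditions the four modules $V_n(a^{\pm1},b^{\pm1},c)$ are isomorphic, by the sufficiency part of \cite[Lemma~4.8]{H15}. This proves (iii).
\end{proof}

\subsection{The irreducibility conditions for $V_n(\bt)$}

Let $\bt'=(\theta,\bar\theta^*,\phi_n)$. The superdiagonal entries of $B$ on $V_n(\bt')$ are
$$
\varphi_i=\phi_n\vartheta_i+(\theta_{n-i}^*-\theta_n^*)(\theta_{i-1}-\theta_n)\qquad(1\leq i\leq n).
$$

\begin{thm}\label{thm:irr}
The module $V_n(\bt)$ is irreducible if and only if $\phi_i\varphi_i\neq0$ for $1\leq i\leq n$. In that case all data in the orbit of $\bt$ give isomorphic modules.
\end{thm}
\begin{proof}
(Necessity): If $V_n(\bt)$ is irreducible, the homomorphisms of Lemma~\ref{lem:dense}(iii) are isomorphisms. This gives the last assertion and shows that $V_n(\bt')$ is irreducible. If $\phi_i$ or $\varphi_i$ were zero, then $v_i,\dots,v_n$ would span a proper submodule of $V_n(\bt)$ or of $V_n(\bt')$.

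(Sufficiency): Since $\phi_1\cdots\phi_n\neq0$, an eigenvector of $B$ on $V_n(\bt)$ is determined by its eigenvalue and its $v_0$-coordinate. So that coordinate is nonzero, and the eigenspaces have dimension one. Take a nonzero homomorphism $\Phi:V_n(\bt')\to V_n(\bt)$. On both modules $A$ has the same matrix, with cyclic vector $v_0$. Hence the matrix of $\Phi$ is a polynomial in that of $A$, and so it is lower triangular. The vector $u=\Phi v_0$ is nonzero and $Bu=\theta_n^*u$, whence $\Phi_{00}\neq0$. The $(i-1,i)$-entry of $\Phi B=B\Phi$ reads $\Phi_{i-1,i-1}\varphi_i=\phi_i\Phi_{ii}$. So $\Phi$ is invertible, and $u$ generates $V_n(\bt)$.

Let $V$ be a nonzero submodule of $V_n(\bt)$, of codimension $k\leq n$. As $v_0$ is cyclic for $A$, the images of $v_0,\dots,v_{k-1}$ form a basis of the quotient. So $B$ has characteristic polynomial $\prod_{i<k}(t-\theta_i^*)$ on the quotient and $\prod_{i=k}^n(t-\theta_i^*)$ on $V$. Thus $\theta_n^*$ is an eigenvalue of $B$ on $V$. This forces $u\in V$, and $V=V_n(\bt)$.
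\end{proof}

\section{Finite-dimensional irreducible $\AW$-modules}

\subsection{Marginal vectors}

A nonzero vector $v$ of an $\AW$-module is {\it marginal} if there is a recurrent sequence $\theta^*$ of norm $\varrho$ such that
$$
Bv=\theta_0^*v,\qquad(B-\theta_1^*)Av\in\F v.
$$
For $\triangle$ the next result is implicit in \cite{H15,H21}, and the first step of Case~2 is \cite[Lemma~6.1]{H21}.

\begin{prop}\label{prop:marg}
Every $\AW$-module $V$ of dimension $d$ with $0<d<N$ has a marginal vector.
\end{prop}
\begin{proof}
{\it Case 1: $\varrho=0$.} Put $D=BA-q^2AB$ and $G=BD-DB$. Relation (\ref{e:R2}) becomes
\begin{equation}\label{e:BD}
BD-q^{-2}DB=-\omega B-\eta^*.
\end{equation}
Taking commutators with $B$ and $D$ gives $BG=q^{-2}GB$ and $GD=(q^{-2}D-\omega)G$. So $\ker G$ is invariant under $B$ and $D$, and they commute on it. A common eigenvector of $B$ and $D$ is marginal, with $\theta_i^*=q^{2i}\theta_0^*$. It remains to show that $G$ is singular.

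If $q^4\neq1$, put $S=(q^{-2}-1)D-\omega$. By (\ref{e:BD}) we have $G=SB-\eta^*$ and $q^{-2}G=BS-\eta^*$. Since $SB$ and $BS$ have the same characteristic polynomial, $\det G=q^{-2d}\det G$. Hence $\det G=0$. If $q^2=1$, then $G=[B,D]$ commutes with $B$. If $q^2=-1$, then $G=[B^2,A]$ commutes with $B^2$. Were $G$ invertible, the identity would equal $[B,DG^{-1}]$ or $[B^2,AG^{-1}]$ and would have trace zero. This is impossible in characteristic zero.

{\it Case 2: $\varrho\neq0$.} Suppose that $V$ has no marginal vector. Let $\theta^*$ be any recurrent sequence of norm $\varrho$ and put $E=(B-\theta_0^*)(B-\theta_1^*)A$. We first show that
\begin{equation}\label{e:inj}
\hbox{$E$ maps $\ker(B-\theta_0^*)$ injectively into $\ker(B-\theta_{-1}^*)$.}
\end{equation}
For $v\in\ker(B-\theta_0^*)$, relation (\ref{e:R2}) gives $(B-\theta_{-1}^*)(B-\theta_1^*)Av=\mu v$ with $\mu=-\omega\theta_0^*-\eta^*$. Hence $(B-\theta^*_{-1})Ev=0$ and
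$$
(\theta_0^*-\theta_{-1}^*)(B-\theta_1^*)Av=\mu v-Ev.
$$
Suppose $Ev=0$ with $v\neq0$. If $\theta_0^*\neq\theta_{-1}^*$, then $v$ is marginal. Otherwise $\mu=0$, so $(B-\theta_1^*)A$ preserves $\ker(B-\theta_0^*)$, and an eigenvector of it in that space is marginal. This proves (\ref{e:inj}).

Choose $\theta^*$ so that $\theta_0^*$ is an eigenvalue of $B$. By (\ref{e:inj}), every $\theta_i^*$ with $i\leq0$ is an eigenvalue. If $N=\infty$, then (\ref{e:seq1}) and (\ref{e:seq2}) show that these scalars take infinitely many values, a contradiction.

So $N<\infty$, and $s\neq0$. Now let $D=BA-AB$. The commutator of $B$ with (\ref{e:R2}) gives $B^2D-\tau BDB+DB^2+\varrho D=0$. Consequently the operators
$$
U=\begin{pmatrix}B&-s\\1&0\end{pmatrix},\qquad
\mathcal E=\begin{pmatrix}q^{-2}BD-DB&(1-q^{-4})sD\\(q^{-2}-q^2)D&BD-q^{-2}DB\end{pmatrix}
$$
on $V\oplus V$ satisfy $\mathcal EU=q^2U\mathcal E$. An eigenvector of $U$ with eigenvalue $u$ has the form $(uv,v)$, where $u\neq0$ and $Bv=(u+su^{-1})v$. The second component of its image under $\mathcal E$ is $Ev$, formed with $\theta_i^*=uq^{2i}+su^{-1}q^{-2i}$. This is nonzero by (\ref{e:inj}). So the $U$-invariant space $\ker\mathcal E$ is zero, and $U$ is similar to $q^2U$.

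It follows that the coefficient of $t^{2d-k}$ in $\det(t-U)=\det(t^2-tB+s)$ vanishes unless $N$ divides $k$. The constant term is $s^d\neq0$, and $d<N$. Hence $N=2d$, $q^N=-1$ and $\det(t-U)=t^N+s^d$. This polynomial has $2d$ distinct roots, and $u\mapsto u+su^{-1}$ is at most two-to-one. So $B$ has $d$ distinct eigenvalues and is diagonalizable. For the root $u=q\sqrt s$ we have $\theta_{-1}^*=\theta_0^*$. The corresponding vector $Ev$ then lies in both the kernel and the image of $B-\theta_0^*$, so it is zero. This contradicts (\ref{e:inj}).
\end{proof}

\subsection{Irreducible modules of dimension less than $N$}

The one-dimensional $\AW$-modules are the pairs of scalars $A,B$ that satisfy (\ref{e:R1}) and (\ref{e:R2}). The first half of our classification covers the other dimensions less than $N$.

\begin{thm}\label{thm:small}
Let $2\leq n+1<N$. Let $\mathbf T_n$ be the set of data whose parameters {\rm(\ref{e:par})} are those of $\AW$ and which satisfy $\phi_i\varphi_i\neq0$ for $1\leq i\leq n$. Then $\bt\mapsto V_n(\bt)$ induces a bijection from $\mathbf T_n/\{\pm1\}^2$ onto the set of isomorphism classes of $(n+1)$-dimensional irreducible $\AW$-modules.
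\end{thm}
\begin{proof}
By Lemma~\ref{lem:dense} and Theorem~\ref{thm:irr}, the group acts on $\mathbf T_n$ and the map is well defined.

(Injectivity): Suppose that two data in $\mathbf T_n$ give isomorphic modules. Then the characteristic polynomials of $A$ agree, and so do those of $B$. By Lemma~\ref{lem:seq} we may move one datum within its orbit so that both have the same $\theta$ and $\theta^*$. In either module $\ker(B-\theta_0^*)=\F v_0$, and $(B-\theta_1^*)(A-\theta_0)$ acts on this line as $\phi_1$. So the two data have the same $\phi_1$, and hence the same $\zeta$.

(Surjectivity): Let $V$ be irreducible of dimension $n+1$. By Proposition~\ref{prop:marg} it has a marginal vector $v$, with sequence $\theta^*$. Applying (\ref{e:R1}) to $A^{j-2}v$ and using induction, we find that
$$
(B-\theta_j^*)A^jv\in\sum_{h<j}\F A^hv\qquad(j\geq0).
$$
Thus $\F[A]v$ is a submodule and equals $V$. So $v,Av,\dots,A^nv$ is a basis, and $B$ has characteristic polynomial $\prod_{i=0}^n(t-\theta_i^*)$. By the second symmetry, there is a recurrent sequence $\theta$ of norm $\varrho^*$ such that $A$ has characteristic polynomial $\chi(t)=\prod_{i=0}^n(t-\theta_i)$.

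Put $v_i=\prod_{h<i}(A-\theta_h)v$. Then $v_0,\dots,v_n$ is a basis on which $A$ acts as in (\ref{e:bidiag}). Since $(B-\theta_1^*)v_1\in\F v_0$, we can choose $\zeta$ so that $(B-\theta_1^*)v_1=\phi_1v_0$ for the datum $\bt=(\theta,\theta^*,\zeta)$. Let $\widetilde B$ be the second operator in (\ref{e:bidiag}) for this datum, and put $G=B-\widetilde B$. Then $Gv=GAv=0$. Subtracting the relations (\ref{e:R1}) for $B$ and for $\widetilde B$ gives
$$
A^2G-\tau AGA+GA^2+\varrho^*G=f(A),\qquad f(t)=(\widetilde\omega-\omega)t+\widetilde\eta-\eta,
$$
where $\widetilde\omega,\widetilde\eta$ are parameters of $\bt$. Therefore $GA^jv=P_j(A)v$, where
$$
P_0=P_1=0,\qquad P_{j+2}=\tau tP_{j+1}-(t^2+\varrho^*)P_j+t^jf.
$$

Suppose $f\neq0$, with leading term $\mu t^k$ and $k\leq1$. By induction, for $j\geq2$ the polynomial $P_j$ is $\mu g_jt^{j-2+k}$ plus terms of lower degree. By (\ref{e:g}) it follows that $G\chi(A)v=P(A)v$ for a nonzero polynomial $P$ of degree $n-1+k\leq n$. This vector is nonzero, although $\chi(A)=0$. Hence $f=0$ and $G=0$. Comparing the relations (\ref{e:R2}) now shows that the last parameter of $\bt$ is $\eta^*$. Thus $V\cong V_n(\bt)$, and $\bt\in\mathbf T_n$ by Theorem~\ref{thm:irr}.
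\end{proof}

\begin{cor}\label{cor:xyz}
Assume $q^4\neq1$ and $1\leq n+1<N$. The map
$$
V\;\mapsto\;(x,y,z)=[n+1]^{-1}({\rm tr}\,A,\,{\rm tr}\,B,\,{\rm tr}\,C)
$$
is a bijection from the isomorphism classes of $(n+1)$-dimensional irreducible $\AW$-modules onto the set of solutions of {\rm(\ref{e:xyz})} such that
$$
z\neq abq^k+a'b'q^{-k},\qquad z\neq ab'q^k+a'bq^{-k}\qquad(k=1-n,3-n,\dots,n-1).
$$
Here $a,a'$ are the roots of $t^2-xt+r$ and $b,b'$ are the roots of $t^2-yt+s$. The inverse map is given by {\rm(\ref{e:bidiag})} and {\rm(\ref{e:qdata})}.
\end{cor}
\begin{proof}
For $n=0$ there are no inequations, and (\ref{e:xyz}) says that the scalars $x,y,z$ satisfy (\ref{e:BC})--(\ref{e:AB}). For $n\geq1$, write Theorem~\ref{thm:small} in the coordinates (\ref{e:qdata}) and use Lemma~\ref{lem:qmod}.
\end{proof}

\subsection{The center of $\UU$ at roots of unity}

For the rest of this section assume $N<\infty$. Let $T_N$ be the integer polynomial with $T_N(u+u',uu')=u^N+u'^N$. In $\UU$ define
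$$
X=q^NT_N(A,r),\qquad Y=q^NT_N(B,s),\qquad Z=q^NT_N(C,rs).
$$
Regard $w$ as an indeterminate. Along with the quartic $Q_3$ of (\ref{e:Q3}), consider
\begin{align*}
Q_1(t)&=(t^2-4rs^2)(t^2-\alpha t+sw)-s^2\beta\gamma t+s^3(\beta^2+r\gamma^2),\\
Q_2(t)&=(t^2-4r^2s)(t^2-\beta t+rw)-r^2\alpha\gamma t+r^3(\alpha^2+s\gamma^2).
\end{align*}
Let $t_{i1},\dots,t_{i4}$ be the roots of $Q_i$, and put
\begin{gather*}
\alpha^{(N)}=\sum_jT_N(t_{1j},rs^2),\qquad
\beta^{(N)}=\sum_jT_N(t_{2j},r^2s),\qquad
\gamma^{(N)}=\sum_jT_N(t_{3j},rs),\\
w^{(N)}=4r^Ns^N+\sum_{j<k}T_N(t_{3j},rs)\,T_N(t_{3k},rs).
\end{gather*}
These expressions are symmetric in the roots, so they are integer polynomials in $r,s,\alpha,\beta,\gamma,w$. Define
$$
H(x_1,x_2,x_3,w)=x_1x_2x_3+s^Nx_1^2+r^Nx_2^2+x_3^2-\alpha^{(N)}x_1-\beta^{(N)}x_2-\gamma^{(N)}x_3+w^{(N)}.
$$

\begin{lem}\label{lem:rel}
The elements $X,Y,Z$ are central in $\UU$, and $H(X,Y,Z,W)=0$. As a polynomial in $w$, $H$ is monic of degree $N$.
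\end{lem}
\begin{proof}
We recall the result of \cite[Section~1 and Theorem~3.2]{H16}, which holds over any field. For indeterminates $\ell,x,y,z$ set
$$
\alpha=\ell x+yz,\quad\beta=\ell y+zx,\quad\gamma=\ell z+xy,\quad w=\ell xyz+x^2+y^2+z^2+\ell^2-4.
$$
Replace each of $\ell,x,y,z$ by its image under $T_N(\,\cdot\,,1)$. The four resulting expressions can be written uniquely as integer polynomials $\hat\alpha,\hat\beta,\hat\gamma,\hat w$ in $\alpha,\beta,\gamma,w$. The result is that $X,Y,Z$ are central in $\triangle$ and that, with $w=W$,
$$
XYZ+X^2+Y^2+Z^2-\hat\alpha X-\hat\beta Y-\hat\gamma Z+\hat w=0\qquad\hbox{in $\triangle$}.
$$
(The normalized Casimir element of \cite{H16} is $W+2$.)

Under the above substitution, with $r=s=1$, we have
$$
Q_3(t)=(t^2-xyt+x^2+y^2-4)(t^2-\ell zt+\ell^2+z^2-4).
$$
Write $x,y,z,\ell$ as $u+u^{-1}$ for $u=a,b,c,d$. The roots of $Q_3$ are then $u+u^{-1}$ for $u=ab,\,ab^{-1},\,cd,\,cd^{-1}$, and their first two elementary symmetric functions are $\gamma$ and $w-4$. Applying $T_N(\,\cdot\,,1)$ to the roots replaces $a,b,c,d$ by their $N$th powers. So $\gamma^{(N)}=\hat\gamma$ and $w^{(N)}=\hat w$ at $r=s=1$. Likewise $\alpha^{(N)}=\hat\alpha$ and $\beta^{(N)}=\hat\beta$ there. The first assertion therefore holds in $\triangle$.

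Give $x_1,x_2,x_3,w$ the bidegrees of $X,Y,Z,W$. The quartics $Q_1,Q_2,Q_3$ are bihomogeneous when $t$ has the bidegree of $\alpha,\beta,\gamma$ respectively. So $H$ is bihomogeneous of bidegree $(2N,2N)$, and Lemma~\ref{lem:PBW} lifts the first assertion to $\UU$. The bidegree also shows that $H$ has degree at most $N$ in $w$ and that the coefficient of $w^N$ is a constant. Setting all other variables to zero gives $Q_3=t^2(t^2+w)$ and $H=w^N$.
\end{proof}

\begin{prop}\label{prop:center}
The center $\ZZ$ of $\UU$ is generated over $R$ by $X,Y,Z,W$, subject only to the relation $H=0$. It is an integrally closed domain. The algebra $\UU$ is a domain, is finitely generated as a $\ZZ$-module, and has rank $N^2$ over $\ZZ$.
\end{prop}
\begin{proof}
Filter $\UU$ by giving $A,B,C$ degree $1$ and $R$ degree $0$. By Lemma~\ref{lem:PBW}, $\gr\UU$ is the skew polynomial ring over $R$ with $BA=q^2AB$, $CB=q^2BC$, $AC=q^2CA$. So $\UU$ is a domain, and it is free of rank $N^3$ over the polynomial ring $\ZZ_0=R[X,Y,Z]$.

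The center of $\gr\UU$ is spanned over $R$ by the $A^iB^jC^k$ with $i\equiv j\equiv k\pmod N$. It is therefore free over $R[A^N,B^N,C^N]$ with basis $(ABC)^m$, $0\leq m<N$. Up to nonzero scalars, $A^N,B^N,C^N,ABC$ are the leading terms of $X,Y,Z,W$. Hence $\gr\ZZ$ is the whole center of $\gr\UU$, and $\ZZ$ is free over $\ZZ_0$ with basis $1,W,\dots,W^{N-1}$. Together with Lemma~\ref{lem:rel}, this gives the presentation and the rank.

The domain $\gr\ZZ\cong R[x_1,x_2,x_3,x_4]/(x_4^N\pm x_1x_2x_3)$ defines a hypersurface whose singular locus has codimension two, so it is integrally closed. Let $f,g\in\ZZ$ be nonzero with $f/g$ integral over $\ZZ$. There is a nonzero $e\in\ZZ$ with $e(f/g)^k\in\ZZ$ for all $k\geq0$. The leading terms of $e,f,g$ have the same property in the noetherian ring $\gr\ZZ$. So the leading term of $g$ divides that of $f$ in $\gr\ZZ$, and there is $h\in\ZZ$ such that $f-gh$ has lower degree than $f$. Induction on this degree gives $f/g\in\ZZ$.
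\end{proof}

\subsection{Irreducible modules of dimension $N$}

We return to a fixed algebra $\AW$, so that $r,s,\alpha,\beta,\gamma$ are scalars. Let $\mathbf H\subseteq\F^4$ be the zero set of $H$. On a finite-dimensional irreducible $\AW$-module $V$ the elements $X,Y,Z,W$ act as scalars, and these scalars form a point $P(V)\in\mathbf H$. Let $\mathbf E$ be the set of points
\begin{equation}\label{e:exc}
\Big(q^{N(n+1)}T_N(x,r),\ q^{N(n+1)}T_N(y,s),\ q^{N(n+1)}T_N(z,rs),\ w_n(x,y,z)\Big),
\end{equation}
where $0\leq n\leq N-2$ and $(x,y,z)$ runs through the solutions of (\ref{e:xyz}) with $\ell=q^{n+1}+q^{-n-1}$. We can now prove the second half of the classification.

\begin{thm}\label{thm:top}
Assume $N<\infty$. Every finite-dimensional irreducible $\AW$-module has dimension at most $N$. The map $V\mapsto P(V)$ is a bijection from the isomorphism classes of $N$-dimensional irreducible $\AW$-modules onto $\mathbf H\setminus\mathbf E$.
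\end{thm}
\begin{proof}
We first show that $\mathbf E$ is the set of points $P(V)$ with $\dim V<N$. Let $(x,y,z)$ solve (\ref{e:xyz}), and form the module of Lemma~\ref{lem:qmod}. Since $q^N=\pm1$, every eigenvalue $\theta_i$ of $A$ satisfies $T_N(\theta_i,r)=q^{Nn}T_N(x,r)$. The same computation applies to $B$ and $C$. So each composition factor $V$ of this module has $P(V)$ equal to (\ref{e:exc}). By Corollary~\ref{cor:xyz}, every irreducible module of dimension less than $N$ arises in this way.

The theorem is now a consequence of the following statement.
\begin{quote}
For each $P\in\mathbf H$ there is an $N$-dimensional $\AW$-module $V_P$ whose composition factors are, up to isomorphism, exactly the finite-dimensional irreducible modules $V$ with $P(V)=P$.
\end{quote}
Indeed, the statement bounds the dimensions by $N$. It shows that $V_P$ is irreducible if and only if $P\notin\mathbf E$, and that an $N$-dimensional irreducible module $V$ is isomorphic to $V_{P(V)}$.

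We prove the statement by the usual Cayley-Hamilton argument, in a form that works in any characteristic. By Proposition~\ref{prop:center}, the point $P$ and the parameters of $\AW$ define a homomorphism $\pi:\ZZ\to\F$. Inverting the nonzero elements of $\ZZ$ turns $\UU$ into a central division algebra of dimension $N^2$ over the fraction field of $\ZZ$. So $\UU$ embeds in ${\rm Mat}_N(\mathbb K)$, where $\mathbb K$ is an algebraic closure of that field. The characteristic polynomial $f_u$ of $u\in\UU$ is its reduced characteristic polynomial, so its coefficients lie in the fraction field. Its roots are integral over $\ZZ$, because $u$ is. As $\ZZ$ is integrally closed, $f_u\in\ZZ[t]$.

Extend $\pi$ to a homomorphism $\mathcal O\to\F$, where $\mathcal O$ is a valuation ring of $\mathbb K$ \cite[Theorem~5.21]{AM}. The $\mathcal O$-module $\Lambda=\UU\cdot\mathcal O^N\subseteq\mathbb K^N$ is finitely generated and torsion-free, so it is free of rank $N$. Put $V_P=\Lambda\otimes_{\mathcal O}\F$. This is an $N$-dimensional $\AW$-module on which $\ZZ$ acts through $\pi$, and on which $u$ has characteristic polynomial $\pi(f_u)$.

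Suppose that $V$ is irreducible with $P(V)=P$ but is not a composition factor of $V_P$. By the density theorem, some $u\in\UU$ acts as $1$ on $V$ and as $0$ on each composition factor of $V_P$. Then $\pi(f_u)=t^N$. Since $f_u(u)=0$ in $\UU$, the element $u^N$ vanishes on $V$, a contradiction.
\end{proof}

\subsection{Matrices for the irreducible modules of dimension $N$}

Let $\bp$ be $w$-admissible, with sequences (\ref{e:pseq}). We define two families of $N$-dimensional modules.

First, choose scalars $e_i,f_i$ with $e_if_i=\phi_i$ for $i\in\Z/N\Z$. By Lemma~\ref{lem:graded} there is an $\AW$-module $V(\bp;e,f)$ with basis $\{v_i\}_{i\in\Z/N\Z}$ and
\begin{equation}\label{e:cyclic}
Av_i=\theta_iv_i+e_{i+1}v_{i+1},\qquad Bv_i=\theta_i^*v_i+f_iv_{i-1}.
\end{equation}

Second, suppose $a\neq0$. By Lemma~\ref{lem:PBW} the left module $\AW/\AW(C-\lambda)$ has a basis consisting of the images of the $A^iB^j$. Let $u$ be the image of $M_{21}$. The first identity of (\ref{e:MF}), written for $\bp'$, gives $Cu=\lambda'u$. So the submodule $\AW u$ is spanned by the vectors
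$$
A^iB^ju=q^{-1}aA^iB^{j+1}+q^{2j+1}bA^{i+1}B^j+(\hbox{terms of lower total degree}).
$$
The quotient by $\AW u$ therefore has the basis $\{A^i\}_{i\geq0}$. For $\xi\in\F$, factor out also the image of the central element $T_N(A,r)-\xi$. We obtain an $\AW$-module
$$
L(\bp;\xi)=\F[t]/(T_N(t,r)-\xi).
$$
Here $A$ is multiplication by $t$. The matrices of $B$ and $C$ are given by $B\cdot1=-qa^{-1}(qbt+p)$, $C\cdot1=\lambda$ and
\begin{align*}
B\cdot t^{j+1}&=q^2t\,(B\cdot t^j)+q(q^2-q^{-2})\,C\cdot t^j-q(q-q^{-1})\gamma t^j,\\
C\cdot t^{j+1}&=q^{-2}t\,(C\cdot t^j)-q^{-1}(q^2-q^{-2})r\,B\cdot t^j+q^{-1}(q-q^{-1})\beta t^j.
\end{align*}

\begin{thm}\label{thm:matrices}
Assume $N<\infty$. Every $N$-dimensional irreducible $\AW$-module $V$ is isomorphic to a module $V(\bp;e,f)$, or to a module $L(\bp;\xi)$ formed after applying, if necessary, the symmetries of Section~{\rm\ref{s:pre}}.
\end{thm}
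\begin{proof}
Let $W$ act on $V$ as $w$, and take a $w$-admissible $\bp$ by Lemma~\ref{lem:adm}. By Lemma~\ref{lem:MF} we have $M(\bp)JM(\bp')=0$ on $V\oplus V$. After interchanging $\bp$ and $\bp'$ if necessary, $\ker M(\bp)$ contains a subspace of dimension $N$. Let $\pi_1,\pi_2$ be the two projections of this subspace to $V$. The binary form $\det(k_2\pi_1-k_1\pi_2)$ has a nontrivial zero. Hence $\ker M(\bp)$ contains a nonzero vector of the form $(k_1v,k_2v)$.

Suppose that $k_1k_2=0$. Replacing $(q,\bp)$ by $(q^{-1},\bp')$ if necessary, we may assume $k_2=0$. Then
$$
Cv=\lambda v,\qquad(qbA+q^{-1}aB+p)v=0.
$$
If $a\neq0$, then $V$ is a quotient of some $L(\bp;\xi)$, and the dimensions agree. If $b\neq0$, we reduce to this case by applying both symmetries and interchanging $a,a'$ with $b,b'$. If $a=b=0$, then $p=0$ and hence $r=s=\alpha=\beta=w=0$. By (\ref{e:W}) we have $CC^\vee=C^\vee C=0$ on $V$. So $C$ and $C^\vee$ have a common eigenvector $u$, with eigenvalues $\mu,\mu^\vee$ such that $\mu\mu^\vee=0$. The sextuple $(0,0,-\mu^\vee,0,0,-\mu)$ is $0$-admissible, and its matrix annihilates $(u,u)$.

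We are left with the case $k_1k_2\neq0$. Multiplying $a,b,p$ by $k_1/k_2$ and $a',b',p'$ by $k_2/k_1$, we may assume $k_1=k_2$. For $i\in\Z/N\Z$ let $V_i$ be the space of vectors in $V$ that satisfy (\ref{e:split}). Then $V_0\neq0$. We claim that
\begin{equation}\label{e:shift}
(A-\theta_i)V_i\subseteq V_{i+1},\qquad(B-\theta_i^*)V_i\subseteq V_{i-1}.
\end{equation}
Let $u_0\in V_i$ and put $u_{-1}=(B-\theta_i^*)u_0$, $u_1=(A-\theta_i)u_0$, $u_2=(A-\theta_{i+1})u_1$. The first condition for $u_1\in V_{i+1}$ follows from $(B-\theta_{i+1}^*)u_1=\phi_{i+1}u_0$. The second condition is
\begin{equation}\label{e:u2}
Bu_2=\theta_{i+2}^*u_2+\phi_{i+2}u_1.
\end{equation}
The definitions and (\ref{e:split}) express $Au_{-1},Au_0,Au_1,Bu_0,Bu_1$ in terms of $u_{-1},\dots,u_2$. Hence (\ref{e:R1}), applied to $u_0$, expresses $Bu_2$ as a combination of $u_{-1},\dots,u_2$ whose coefficients do not depend on the module or on $u_0$. We compute these coefficients in the module (\ref{e:cyclic}) indexed by $\Z$, with $e_j=1$ for $j>i$ and $f_j=1$ for $j\leq i$, taking $u_0=v_i$. There $u_{-1},\dots,u_2$ are linearly independent and (\ref{e:u2}) holds. So (\ref{e:u2}) holds in $V$. The second inclusion in (\ref{e:shift}) follows from (\ref{e:R2}) in the same way.

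On the external direct sum $\bigoplus_iV_i$, the maps in (\ref{e:shift}) define operators $E,F$ as in Lemma~\ref{lem:graded}. Summation is then an $\AW$-module homomorphism $\bigoplus_iV_i\to V$. The operators $E^N,F^N$ preserve the grading and commute with $E,F$. Choose a nonzero joint eigenspace of $E^N$ and $F^N$. If $F^N\neq0$ on it, take a nonzero homogeneous vector $u$ in it and let $V'$ be the span of the $F^ju$ for $0\leq j<N$. Otherwise take such a vector with $Fu=0$ and let $V'$ be the span of the $E^ju$ for $0\leq j<N$. In both cases $V'$ is graded and invariant under $E,F$, and its homogeneous components have dimension at most one. The homomorphism $V'\to V$ is nonzero, so it is onto. Thus all $N$ components have dimension one, and $V\cong V'$ has the form (\ref{e:cyclic}).
\end{proof}

\section{Applications}

\subsection{The universal Askey-Wilson algebra}

We now remove the hypothesis that $q$ is not a root of unity from \cite[Theorem~4.7]{H15}.

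\begin{thm}\label{thm:universal}
Let $\F$ be any algebraically closed field and let $q^4\neq1$. The finite-dimensional irreducible $\triangle$-modules are as follows.
\begin{enumerate}
\item Those of dimension $n+1<N$ are the modules $V_n(a,b,c)$ such that none of $abc$, $a^{-1}bc$, $ab^{-1}c$, $abc^{-1}$ is among $q^{1-n},q^{3-n},\dots,q^{n-1}$. The triple $(a+a^{-1},b+b^{-1},c+c^{-1})$ is a complete isomorphism invariant.
\item If $N<\infty$, those of dimension $N$ are determined up to isomorphism by the scalars $\alpha,\beta,\gamma,X,Y,Z,W$. The points of $\F^7$ that occur are the zeros of $H$ with $r=s=1$, except for the points given by {\rm(\ref{e:xyz})} and {\rm(\ref{e:exc})} with $0\leq n\leq N-2$ and $(x,y,z)\in\F^3$.
\item There are no others.
\end{enumerate}
\end{thm}
\begin{proof}
By Schur's lemma, a finite-dimensional irreducible $\triangle$-module is a module for exactly one of the algebras $\AW$ with $r=s=1$. Apply Theorem~\ref{thm:top}, and apply Corollary~\ref{cor:xyz} with $a'=a^{-1}$, $b'=b^{-1}$, $z=c+c^{-1}$.
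\end{proof}

\subsection{The number of irreducible modules of a given dimension}

\begin{cor}
Assume $q^4\neq1$ and $\varrho\varrho^*\neq0$. If $d<N$ and $2d\neq N$, then $\AW$ has at most five irreducible modules of dimension $d$, up to isomorphism. If $N$ is finite and odd, then $\mathbf E$ has at most $5(N-1)$ points.
\end{cor}
\begin{proof}
For such $d$ we have $\ell=q^d+q^{-d}\neq0$. The ideal of $\F[x,y,z]$ defined by (\ref{e:xyz}) then contains polynomials with leading forms $yz$, $zx$, $xy$, $sx^2-z^2$, $ry^2-z^2$. So the quotient ring is spanned by $1,x,y,z,z^2$, and (\ref{e:xyz}) has at most five solutions. The first assertion follows from Corollary~\ref{cor:xyz} and the second from the definition of $\mathbf E$.
\end{proof}

We close with a degenerate example. Let $q^4\neq1$, $\varrho=\varrho^*=0$ and $\alpha\beta\neq0$. By Corollary~\ref{cor:xyz}, the irreducible modules of dimension $n+1<N$ correspond to the distinct roots $z$ of $\ell z^3-\gamma z^2+\alpha\beta$ such that $z^3\neq\alpha\beta q^k$ for $k=1-n,3-n,\dots,n-1$. So there are at most three in each of these dimensions.

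\end{document}
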